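# Discrete gradient methods for entropy-stable and locally linearly stable high-order schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order schemes for conservation laws are usually made entropy stable by means of two-point fluxes. Gassner, Svärd and Hindenlang found that such schemes amplify perturbations of stable flows. This raised the question whether entropy stability and local linear stability can be obtained together. We show that they can. For scalar laws with positive wave speed, we construct schemes of every order that have both properties at every state in a prescribed range and on every mesh. For general systems with a convex entropy, we apply discrete gradients to the entropy defect of an element. One resulting entropy-conservative scheme of degree $p$ has a Jacobian within $O(h^{\lfloor p/2\rfloor})$ of that of the central scheme, and this exponent is optimal. A second one reproduces the continuous linearized energy estimate up to $O(h)$. Finally, we prove that the first scheme has vanishing spurious growth rates for the density wave of the Euler equations.

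**Keywords:** conservation laws, entropy stability, local linear stability, summation-by-parts operators, discrete gradients

**AMS(MOS):** 35L65, 65M06, 65M12, 65M60, 65M70

## 1 Introduction

*Entropy-stable* schemes reproduce the entropy inequality of a conservation law at the discrete level. Most of them start from the two-point fluxes of Tadmor [17], which are raised to high order by *flux differencing* [4, 5, 7, 12].

An entropy inequality does not control how perturbations evolve. Gassner, Svärd and Hindenlang [6] linearized these schemes about smooth states of Burgers' equation and of the Euler equations. They found growing modes that the differential equation does not have. The plain central scheme does not show this growth, but it satisfies no entropy inequality. This leaves the following problem.

> Can a high-order scheme be both entropy stable and locally linearly stable?

The following approaches have been explored:

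- Ranocha and Gassner [15] examined fluxes that preserve pressure equilibrium and found that they do not remove the instability.
- Upwind summation-by-parts methods are locally linearly stable for Burgers' equation [16], but are not known to satisfy an entropy inequality.
- Abgrall's correction terms [1, 2] enforce the entropy balance without two-point volume fluxes. For a related artificial viscosity, Chan [3] reports improved linear stability in experiments.

We are not aware of a proof that any scheme of arbitrary order has both properties.

Our approach comes from time integration. Kinon, Morandin and Schulze [11] obtain exact power balances by forming a discrete gradient in coordinates adapted to the problem and transporting it back with a chain rule. They also observe that the outcome depends on the coordinates. We use this freedom in space. Any discrete gradient of the entropy defect of an element restores the entropy balance, and the choice of discrete gradient determines the linearization. Our contributions are:

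1. For scalar laws with positive speed, schemes of every order that are entropy stable and *exactly* linearly stable, with no resolution requirement, see Section 4.3.
2. For general systems, entropy-*conservative* schemes whose Jacobian approaches that of the central scheme at the optimal rate, see Section 5.1. This covers a new smooth correction as well as Abgrall's.
3. Entropy-conservative schemes that are *strictly stable* in the sense of [9]: their energy growth rate exceeds the continuous one by at most $O(h)$, see Section 5.2.
4. Eigenvalue bounds for the test problems of [6, 15], see Section 6.

The stability statements in items 2–4 are asymptotic in $h$. We do not claim that the spectra of the conservative schemes are exactly imaginary.

Section 2 recalls the required notions and Section 3 analyzes the entropy defect. The schemes are introduced in Section 4, linearized in Section 5 and applied in Section 6. Section 7 concludes.

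### 1.1 Notation

We write $|\cdot|$ for Euclidean and induced norms, $\nabla$ for gradients and $\mathrm D$ for Jacobians. A subscript denotes evaluation at a node, as in $g_i=g(v_i)$. Constants $C,c>0$ do not depend on the mesh size $h$. For a polynomial degree $p\ge1$ we set
$$\nu=\lfloor p/2\rfloor+1 .$$

## 2 Preliminaries

### 2.1 Conservation laws

On a periodic domain, consider
$$\partial_tu+\sum_{l=1}^d\partial_lf^l(u)=0,\qquad u\in\mathbb R^n,$$
with smooth fluxes and a smooth entropy $\eta$ satisfying $\nabla^2\eta\succ0$. We assume that the *entropy variables* $v=\nabla\eta(u)$ map the state space diffeomorphically onto an open convex set $\mathcal V$. This holds for the Euler equations of an ideal gas, where $\mathcal V$ is a half-space.

The fluxes are gradients in these variables [17]:
$$g^l(v):=f^l(u(v))=\nabla\psi^l(v).$$
The entropy fluxes are $q^l=v^\top g^l-\psi^l$. We set $E=\mathrm Du(v)\succ0$ and $A^l=\nabla^2\psi^l$.

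Linearization about a smooth field $V(x,t)$ gives $\partial_t(Ew)+\sum_l\partial_l(A^lw)=0$, and hence
$$\frac{d}{dt}\int w^\top Ew\,dx=-\int w^\top\Big(\partial_tE+\sum_l\partial_lA^l\Big)w\,dx. \tag{1}$$

### 2.2 Discrete gradients

**Definition 2.1** (see [8, 13]). A continuous map $\overline\nabla\psi$ is a *discrete gradient* of $\psi$ if

1. $\overline\nabla\psi(v,v')^\top(v'-v)=\psi(v')-\psi(v)$ (*directionality*),
2. $\overline\nabla\psi(v,v)=\nabla\psi(v)$ (*consistency*).

Tadmor's entropy-conservative flux is the mean value discrete gradient
$$F^l(v,v')=\int_0^1g^l\big(v+s(v'-v)\big)\,ds. \tag{2}$$
We also use the constructions of Gonzalez [8] and of Itoh and Abe [10]. The latter changes one coordinate at a time, so it depends on the basis and on its ordering.

### 2.3 Summation-by-parts operators

**Definition 2.2.** A *summation-by-parts element* of degree $p$ consists of nodes $\hat x_1,\dots,\hat x_N\in\mathbb R^d$, weights $\hat m_i>0$ and matrices $\hat Q^1,\dots,\hat Q^d$ such that $\hat Q^k+(\hat Q^k)^\top$ is diagonal and
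$$\sum_j\hat Q^k_{ij}\phi(\hat x_j)=\hat m_i\,\partial_k\phi(\hat x_i)$$
for all polynomials $\phi$ of total degree at most $p$.

Examples are the Legendre–Gauss–Lobatto (LGL) elements used in [6], their tensor products, and the simplex elements of [4].

The mesh elements $K$ are images of one such element under maps $\hat x\mapsto x_K+hT_K\hat x$, with $T_K$ and $T_K^{-1}$ uniformly bounded. Each carries its own copies $x_i$ of the nodes, together with
$$m_i=h^d|\det T_K|\,\hat m_i,\qquad Q^l=h^{d-1}|\det T_K|\sum_k(T_K^{-1})_{kl}\hat Q^k,\qquad B^l=Q^l+(Q^l)^\top.$$
Elements are coupled by weighted normals $n^l_{ii'}=-n^l_{i'i}=O(h^{d-1})$. These vanish unless $i$ and $i'$ are copies of the same point, and they satisfy $\sum_{i'}n^l_{ii'}=B^l_{ii}$. We use the inner product $\langle w,w'\rangle_h=\sum_im_iw_i^\top w_i'$ and its norm $\|\cdot\|_h$.

We consider schemes of the form
$$m_i\dot u_i=-R_i-\sum_{l,i'}n^l_{ii'}\big(F^l_{ii'}-g^l_i\big), \tag{3}$$
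where the *volume term* $R$ depends on the values in one element. A scheme has *order* $p$ if its truncation error on smooth fields is $O(h^p)$ in the maximum norm.

The *central scheme* uses
$$R^{\rm c}_i=\sum_{l,j}Q^l_{ij}g^l_j,\qquad F^l_{ii'}=\tfrac12(g^l_i+g^l_{i'}).$$
It can be written as $\dot u=-\sum_l\mathcal D^lf^l(u)$, where each $\mathcal D^l$ is skew-adjoint for $\langle\cdot,\cdot\rangle_h$. *Flux differencing* uses
$$R^{\rm fd}_i=2\sum_{l,j}Q^l_{ij}F^l(v_i,v_j),\qquad F^l_{ii'}=F^l(v_i,v_{i'}).$$

**Definition 2.3.** A volume term is *admissible* if, on every element,
$$\sum_iR_i=\sum_{l,i}B^l_{ii}g^l_i,\qquad \sum_iv_i^\top R_i=\sum_{l,i}B^l_{ii}q^l_i. \tag{4}$$

The central term satisfies only the first identity. We now study how it fails the second.

## 3 The entropy defect of an element

In this section we fix one reference matrix $Q=\hat Q^k$ and one potential $\psi=\psi^l$, and we drop their indices. The defect and its corrections are bilinear in $(Q,\psi)$. Their estimates therefore carry over to a mesh element with a factor $h^{d-1}$.

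**Definition 3.1.** The *entropy defect* of $v=(v_1,\dots,v_N)\in\mathcal V^N$ is
$$e(v)=\sum_{i,j}Q_{ij}v_i^\top g_j-\sum_iB_{ii}q_i=\sum_iB_{ii}\psi_i-\sum_{i,j}Q_{ij}g_i^\top v_j .$$

**Lemma 3.2.** *The gradient of $e$ is the error in the discrete chain rule:*
$$\nabla_{v_i}e=\sum_jQ_{ij}g_j-A_i\sum_jQ_{ij}v_j. \tag{5}$$
*Moreover, $e$, $\nabla e$ and $\nabla^2e$ vanish at constant states.*

*Proof.* Differentiating the second expression for $e$ and using $B-Q^\top=Q$ gives (5). The rows of $Q$ sum to zero, so (5) equals $\sum_jQ_{ij}\big(g_j-g_i-A_i(v_j-v_i)\big)$. This vanishes to second order at constant states. At such states we also have $e=\psi\sum_iB_{ii}=0$. ∎

Next we introduce adapted coordinates. Let $M=\operatorname{diag}(\hat m_iI_n)$, and let $\bar v$ be the weighted mean of $v$, viewed as a constant state. Choose an $M$-orthonormal basis $\phi_1,\dots,\phi_s$ of the states with mean zero, and *degrees* $1\le k_1\le\dots\le k_s\le p+1$, with the following property. For each $k\le p$, the constants and the $\phi_a$ with $k_a\le k$ span the nodal values of the $\mathbb R^n$-valued polynomials of degree at most $k$. Such a basis is obtained by Gram–Schmidt orthogonalization. We write
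$$v=\bar v+\sum_ay_a\phi_a .$$

**Definition 3.3.** Fix a compact set $\mathcal K\subset\mathcal V$. A state is *$\varepsilon$-resolved* if $\bar v\in\mathcal K$ and $|y_a|\le\varepsilon^{k_a}$ for all $a$.

The vector $\phi_a$ is $M$-orthogonal to all polynomials of degree less than $k_a$. By Taylor's theorem, the nodal values of a smooth field are therefore $Ch$-resolved. Here $\mathcal K$ is the convex hull of the range of the field, and $C$ depends on its first $p+1$ derivatives. Below, $\varepsilon$ is always sufficiently small.

**Lemma 3.4.** *Every $\varepsilon$-resolved state satisfies*
$$|\nabla e(v)|\le C\varepsilon^{p+1},\qquad |\nabla^2e(v)\phi_a|\le C\varepsilon^{p+1-k_a}.$$

*Proof.* Write $v(\varepsilon)=\bar v+\sum_a\varepsilon^{k_a}c_a\phi_a$ with $|c_a|\le1$. Up to $O(\varepsilon^{p+1})$, these are the nodal values of the polynomial
$$\Pi(\hat x)=\bar v+\sum_{k_a\le p}\varepsilon^{k_a}c_a\phi_a(\hat x).$$
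In the Taylor expansion of $g(\Pi)$ with respect to $\varepsilon$, the coefficient of $\varepsilon^j$ is a polynomial in $\hat x$ of degree at most $j$. Since $Q$ is exact up to degree $p$,
$$(Q\,g(\Pi))_i=\hat m_iA(\Pi)\,\partial_k\Pi\big|_{\hat x_i}+O(\varepsilon^{p+1})=A(\Pi(\hat x_i))(Q\Pi)_i+O(\varepsilon^{p+1}).$$
By (5), the smooth function $\nabla e(v(\varepsilon))$ vanishes to order $p+1$ in $\varepsilon$. It therefore equals $\varepsilon^{p+1}\rho(\varepsilon,\bar v,c)$ with $\rho$ smooth. This proves the first bound, and differentiation with respect to $c_a$ proves the second. ∎

We connect $\bar v$ to $v$ by switching on the coordinates *from the highest degree to the lowest*:
$$z^a(t)=\bar v+t\,y_a\phi_a+\sum_{b>a}y_b\phi_b,\qquad 0\le t\le1 .$$
Thus $z^s(0)=\bar v$, $z^{a+1}(1)=z^a(0)$ and $z^1(1)=v$. The next lemma is the reason for this ordering.

**Lemma 3.5.** *If $v$ is $\varepsilon$-resolved, then $|\nabla^2e(z^a(t))\phi_a|\le C\varepsilon^\nu$ for all $a$ and $t$.*

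*Proof.* The state $z^a(t)$ is $\varepsilon$-resolved. If $k_a\le\nu-1$, then $p+1-k_a\ge\nu$ and Lemma 3.4 applies. If $k_a\ge\nu$, then $|z^a(t)-\bar v|\le C\varepsilon^\nu$, and $\nabla^2e(\bar v)=0$ by Lemma 3.2. ∎

We now form two discrete gradients of $e$ between $\bar v$ and $v$, keeping the mean fixed. The Itoh–Abe discrete gradient in the coordinates $y$, transported back to nodal values, is
$$G^{\rm IA}=\sum_a\gamma_aM\phi_a,\qquad \gamma_a=\frac{e(z^a(1))-e(z^a(0))}{y_a}=\int_0^1\phi_a^\top\nabla e(z^a(t))\,dt .$$
Gonzalez's formula, with the gradient evaluated at the endpoint $\bar v$, gives
$$G^{\rm Go}=e(v)\,\frac{M(v-\bar v)}{(v-\bar v)^\top M(v-\bar v)},$$
with $G^{\rm Go}=0$ at constant states. This is Abgrall's correction term [1, 2].

The first expression is smooth, but it requires all $z^a(t)$ to lie in $\mathcal V^N$. This holds on an open neighborhood of the constant states. Let $\chi$ be a smooth cutoff that is supported in this neighborhood and equals one near the constant states. In what follows, $G$ denotes either $G^{\rm Go}$ or the smooth map $\chi G^{\rm IA}+(1-\chi)G^{\rm Go}$.

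**Proposition 3.6.** *The map $G$ is continuously differentiable on $\mathcal V^N$ and satisfies*
$$\sum_iG_i=0,\qquad\sum_iv_i^\top G_i=e(v).$$
*At $\varepsilon$-resolved states, $|G|\le C\varepsilon^{p+1}$ and $|\mathrm DG|\le C\varepsilon^\nu$.*

*Proof.* The first identity holds because $\phi_a$ and $v-\bar v$ have mean zero. The second is directionality, together with $e(\bar v)=0$.

For $G^{\rm IA}$, note that $z^a(t)$ depends linearly on $v$. The two bounds then follow from the integral form of $\gamma_a$ and Lemmas 3.4 and 3.5.

For $G^{\rm Go}$, put $r=|v-\bar v|$. Integration along the path $z^a$ gives
$$|\nabla e(v)|=\Big|\sum_ay_a\int_0^1\nabla^2e(z^a(t))\phi_a\,dt\Big|\le C\varepsilon^\nu r .$$
The segment from $\bar v$ to $v$ consists of $\varepsilon$-resolved states, so
$$|e(v)|\le Cr\min\{\varepsilon^\nu r,\varepsilon^{p+1}\}.$$
Now use $|G^{\rm Go}|\le C|e|/r$ and $|\mathrm DG^{\rm Go}|\le C(|\nabla e|/r+|e|/r^2)$. Finally, Lemma 3.2 gives $G^{\rm Go}=O(r^2)$ and $\mathrm DG^{\rm Go}=O(r)$. This proves continuous differentiability at constant states. ∎

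**Example 3.7** (Burgers' equation). Let $f=\eta=u^2/2$ and take the LGL element with $p=2$. With $\delta=v_1-2v_2+v_3$, one finds
$$e=-\tfrac1{12}(v_3-v_1)\,\delta^2,\qquad G^{\rm IA}=-\tfrac1{12}\delta^2\,(-1,0,1)^\top .$$
Flux differencing equals $R^{\rm c}-\frac13\nabla e$, which corresponds to the mean value discrete gradient of $e$. The Jacobian of $\nabla e$ contains $v_3-v_1=O(h)$, whereas that of $G^{\rm IA}$ contains only $\delta=O(h^2)$. After division by $m_i\sim h$, the first correction changes the linearization at order one and the second at order $h$.

## 4 Structure-preserving space discretization

### 4.1 Entropy-conservative schemes for general systems

For $\theta\in\mathbb R$, we use (3) with
$$R^\theta=\theta\,(R^{\rm c}-G)+(1-\theta)R^{\rm fd},\qquad F^l_{ii'}=F^l(v_i,v_{i'}). \tag{6}$$
The choice $\theta=0$ is the standard scheme. We will be interested in $\theta=1$ and $\theta=-\frac12$.

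**Theorem 4.1.** *For every $\theta$, scheme (6) is conservative, has order $p$, and satisfies*
$$\frac d{dt}\sum_{i\in K}m_i\eta(u_i)=-\sum_{i\in K}\sum_{l,i'}n^l_{ii'}\,\hat q^l(v_i,v_{i'})$$
*with symmetric and consistent numerical entropy fluxes $\hat q^l$. In particular, the total entropy is conserved.*

*Proof.* The term $R^{\rm c}-G$ is admissible by Proposition 3.6. The admissibility of $R^{\rm fd}$ is known [4, 5]. Indeed, the symmetry of $F$ gives the first identity in (4). Writing $2Q=B+Q-Q^\top$, directionality gives
$$2\sum_{i,j}Q_{ij}v_i^\top F(v_i,v_j)=\sum_iB_{ii}v_i^\top g_i+\sum_{i,j}Q_{ij}(\psi_i-\psi_j)=\sum_iB_{ii}q_i .$$
Admissibility is preserved by affine combinations, so $R^\theta$ is admissible.

Summing (3) over $K$ gives conservation. Multiplying by $v_i^\top$ first gives the entropy balance with
$$\hat q^l(v,v')=v^\top F^l(v,v')-\psi^l(v),$$
which is symmetric by directionality.

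On a smooth field $V$ the interface terms vanish, and $G_i/m_i=O(h^p)$. The terms $R^{\rm c}_i/m_i$ and $R_i^{\rm fd}/m_i$ are order $p$ approximations of the divergence at $x_i$ of $g^l(V(x))$ and of $2F^l(V(x_i),V(x))$, respectively. These two divergences coincide. ∎

### 4.2 A finite difference scheme

The same idea gives a closed formula on uniform periodic grids with $d=1$. Write $\mathrm dv_j=v_{j+1}-v_{j-1}$ and $\delta^2v_j=v_{j+1}-2v_j+v_{j-1}$. The symmetric matrix
$$\overline A_j=\int_0^1A(v_{j-1}+s\,\mathrm dv_j)\,ds$$
is a discrete Jacobian of $g$, that is, $\overline A_j\,\mathrm dv_j=\mathrm dg_j$. Consider
$$\dot u_j=-\frac{\mathrm dH_j}{2h},\qquad H_j=F(v_{j-1},v_{j+1})-\tfrac13\delta^2g_j-\tfrac13\overline A_j\,\delta^2v_j. \tag{7}$$

**Theorem 4.2.** *The five-point scheme (7) conserves $\sum_ju_j$ and $\sum_j\eta(u_j)$ and has order four. At the samples of a smooth field, its Jacobian differs from that of the fourth-order central scheme by $O(h)$.*

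*Proof.* Conservation of $\sum_ju_j$ is clear. By directionality,
$$2h\frac d{dt}\sum_j\eta(u_j)=\sum_jH_j^\top\mathrm dv_j=\sum_j\mathrm d\psi_j-\frac13\sum_j\big(\delta^2g_j^\top\mathrm dv_j+\delta^2v_j^\top\mathrm dg_j\big).$$
The first sum telescopes. The second vanishes because $\mathrm d\delta^2$ is skew-symmetric.

The central scheme is obtained by replacing $H_j$ with $g_j-\frac16\delta^2g_j$. Put $m=\frac12(v_{j-1}+v_{j+1})$, $\mu=\frac12\mathrm dv_j$ and $\delta=\delta^2v_j$. Then $g_j-\frac16\delta^2g_j-H_j$ equals
$$\Big[\tfrac{g(m-\mu)+4g(m)+g(m+\mu)}6-F\Big]+\tfrac23\Big[g(m-\tfrac\delta2)-g(m)+\tfrac12A(m)\delta\Big]+\tfrac13\big(\overline A_j-A(m)\big)\delta .$$
The first bracket is the error of Simpson's rule and vanishes to fourth order in $\mu$. The second vanishes to second order in $\delta$. The last term is $\delta$ times a function vanishing to second order in $\mu$.

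On a smooth field, $\mu=O(h)$ and $\delta=O(h^2)$. The whole expression is therefore $h^4$ times a smooth function of $(x,h)$, and its partial derivatives with respect to the nodal values are $O(h^2)$. Both remaining claims follow. ∎

### 4.3 An exactly stable scheme for scalar laws

If a small dissipation is allowed, no asymptotics are needed. Let $d=n=1$, use LGL elements, and let $I$ be a compact interval on which $f'>0$. Write $z_i=f(u_i)$. We dominate the defect by a nonlinear viscosity, in the tradition of [18], that is the gradient of a *convex* function of $z$.

**Lemma 4.3.** *There is a convex function $\Phi\in C^2(\mathbb R^{p+1})$, independent of the mesh, with the following properties.*

1. *It is invariant under the addition of constants.*
2. *On smooth fields, $\nabla\Phi(z)=O(h^{p+1})$.*
3. *If all $u_i\in I$, then $v^\top\nabla\Phi(z)\ge|e(v)|$.*

*Proof.* See Appendix A. ∎

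**Theorem 4.4.** *Consider (3) with $R=Qz+\nabla\Phi(z)$ and the upwind interface flux. This scheme is conservative and has order $p$. On every mesh and at every state with values in $I$, the following hold.*

1. *Let $u_K^-$ and $u_K^+$ be the upwind values at the left and right ends of $K$, and regard $q$ as a function of $u$. Then*
$$\frac d{dt}\sum_{i\in K}m_i\eta(u_i)+q(u_K^+)-q(u_K^-)\le0 .$$
2. *The Jacobian $J$ satisfies $\langle f'(u)\zeta,J\zeta\rangle_h\le0$ for all $\zeta$. In particular, all its eigenvalues have nonpositive real part.*

*Proof.* Conservation and order follow from the first two properties in Lemma 4.3.

Let $v_0$ be the value at the left end of $K$ and $v^-$ the upwind value there. Multiplying (3) by $v_i$ and summing shows that the left side of the inequality in the first claim equals
$$-\big(e+v^\top\nabla\Phi\big)-\big(\psi(v_0)-\psi(v^-)-g(v^-)(v_0-v^-)\big).$$
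The first bracket is nonnegative by Lemma 4.3. The second is nonnegative because $\psi''=f'/\eta''>0$.

The scheme is linear in $z$ apart from $\nabla\Phi$. With $\xi=f'(u)\zeta$ and its interface jumps $[\xi]$, summation by parts gives
$$\langle\xi,J\zeta\rangle_h=-\frac12\sum_{\text{interfaces}}[\xi]^2-\sum_K\xi^\top\nabla^2\Phi(z)\,\xi\le0 .$$
Since $f'>0$, the form $\langle f'(u)\,\cdot\,,\cdot\rangle_h$ is an inner product, and the bound on the eigenvalues follows. ∎

This covers Burgers' equation with positive states [6] and linear advection with the entropy $u\log u$ [15].

## 5 Linearization of the conservative schemes

Let $J^\theta$ and $J^{\rm c}$ be the Jacobians, with respect to $u$, of (6) and of the central scheme. Both are evaluated at the nodal values of a smooth field $V$, and $h$ is sufficiently small.

### 5.1 Comparison with the central scheme

**Theorem 5.1.** *For every system as in Section 2.1 and every element of degree $p$,*
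$$\|J^1-J^{\rm c}\|_h\le Ch^{\lfloor p/2\rfloor}.$$

*Proof.* At an interface we have $v_i=v_{i'}$. Both partial derivatives of $F^l$ then equal $\frac12A^l$, as they do for the central flux. Hence $J^1-J^{\rm c}$ is block diagonal, with blocks $\operatorname{diag}(m_i)^{-1}\,\mathrm DG\,\operatorname{diag}(E_i^{-1})$. By Proposition 3.6, each block has norm at most $Ch^{-d}h^{d-1}h^\nu=Ch^{\nu-1}$. ∎

No admissible volume term does better uniformly over bounded sets of smooth fields.

**Proposition 5.2.** *Consider Burgers' equation with $\eta=u^2/2$ on the LGL element of degree $p$. There are a polynomial $z$ of degree at most $\nu$ and $c>0$ such that every admissible $C^1$ volume term $R$ satisfies*
$$\max_{0\le t\le1}\big|\mathrm D(R-R^{\rm c})(V_0+th^\nu z)\big|\ge ch^\nu$$
*for all constants $V_0$ and all $0<h\le1$.*

These states are the nodal values on $[-h,h]$ of the fields $V_0+th^\nu z(x/h)$, whose derivatives are bounded uniformly in $h$ and $t$.

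*Proof.* By (5), $\nabla e(v)=Q(v^2/2)-v\,Qv$. This map is homogeneous quadratic and invariant under the addition of constants. Its polarization at $\hat x^\nu$ and $\hat x^{p+1-\nu}$ is the error of $Q$ on $\hat x^{p+1}$. That error is nonzero, because the polynomial of degree $p+1$ vanishing at the nodes has simple zeros. Since $p+1-\nu\le\nu$, some $z$ of degree at most $\nu$ has $\nabla e(z)\ne0$.

Put $\widetilde G=R^{\rm c}-R$. Admissibility gives $e(v)=(v-V_0)^\top\widetilde G(v)$, and therefore
$$\nabla e=\widetilde G+\mathrm D\widetilde G^\top(v-V_0).$$
In particular $\widetilde G(V_0)=0$. Evaluating at $v=V_0+h^\nu z$ yields
$$h^{2\nu}|\nabla e(z)|\le2h^\nu|z|\max_t\big|\mathrm D\widetilde G(V_0+th^\nu z)\big|. \qquad ∎$$

### 5.2 Strict stability

Now let $V$ depend on time as well, on a compact time interval. Let $\zeta_i=E_iw_i$ solve $\dot\zeta=J^\theta(t)\zeta$, and set
$$\mathcal N=\sum_im_iw_i^\top E_iw_i,\qquad \mathcal P(w)=\sum_{K,l}\sum_{i,j\in K}Q^l_{ij}\,w_i^\top(A^l_j-A^l_i)(w_j-w_i).$$

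**Theorem 5.3.** *For $p\ge2$,*
$$\dot{\mathcal N}=-\sum_im_iw_i^\top\Big(\partial_tE+\sum_l\partial_lA^l\Big)_iw_i-\frac{1+2\theta}3\,\mathcal P(w)+O(h)\|w\|_h^2. \tag{8}$$
*Let $\alpha(t)$ be the continuous growth rate in (1), that is, the least number such that $-\partial_tE-\sum_l\partial_lA^l\preceq\alpha E$ everywhere. For $\theta=-\frac12$,*
$$\mathcal N(t)\le\mathcal N(0)\exp\Big(\int_0^t\alpha(s)\,ds+Cht\Big).$$

*Proof.* We treat one direction and omit its index. On an element, put
$$(Pw)_i=\sum_jQ_{ij}(A_j-A_i)(w_j-w_i),\qquad\text{so that}\qquad Pw=Q(Aw)-A\,Qw-(QA)w .$$
We have $A(v_i+s(v_j-v_i))=(1-s)A_i+sA_j+O(h^2)$. By (2), the linearization of $2F(v_i,v_j)$ is therefore
$$\big(\tfrac23A_i+\tfrac13A_j\big)w_i+\big(\tfrac13A_i+\tfrac23A_j\big)w_j+O(h^2)|w| .$$
So $\mathrm DR^{\rm fd}w=Q(Aw)-\frac13Pw+O(h^{d+1})|w|$, where $|w|$ refers to the element. Since $\nu\ge2$, Proposition 3.6 gives $\mathrm DG=O(h^{d+1})$. Hence
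$$\mathrm DR^\theta w=Q(Aw)-\tfrac{1-\theta}3Pw+O(h^{d+1})|w| .$$
The symmetry of $A$ gives $w^\top Q(Aw)+w^\top A\,Qw=w^\top BAw$, and thus
$$2w^\top\mathrm DR^\theta w=w^\top BAw+w^\top(QA)w+\tfrac{1+2\theta}3w^\top Pw+O(h^{d+1})|w|^2 .$$

The linearized interface terms, tested with $2w$, contribute
$$\sum_{i,i'}n_{ii'}\,w_i^\top A_i(w_{i'}-w_i)=-\sum_Kw^\top BAw,$$
because $n_{ii'}$ is antisymmetric and $A_i=A_{i'}$. The boundary terms therefore cancel.

Finally, $(QA)_i=m_i(\partial A+O(h))$ and
$$\dot{\mathcal N}=\sum_im_i\big(2w_i^\top\dot\zeta_i-w_i^\top\dot E_iw_i\big).$$
This proves (8), and Gronwall's inequality gives the last claim. ∎

For $\theta=-\frac12$, the linearization agrees up to $O(h)$ with the classical skew-symmetric splitting for variable coefficients, see [14]. The new point is that it arises from a conservative and entropy-conservative nonlinear scheme.

**Example 5.4** (The standard scheme is not strictly stable). Let $f(u)=u$ and $\eta=u\log u$, and linearize about a positive smooth solution $\bar u$. Then $E=A=\bar u$, and the right side of (1) vanishes.

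Let $w$ be the Legendre polynomial $P_p$ on one LGL element and zero elsewhere. At the nodes, $\hat xP_p=P_{p-1}$. Moreover, $P_{p-1}'=(\hat xP_p)'-(p+1)P_p$. Hence
$$\mathcal P(w)=-\big((p+1)\,\partial_x\bar u+O(h)\big)\|w\|_h^2 .$$
For $\theta=0$, identity (8) gives the instantaneous growth rate
$$\dot{\mathcal N}/\mathcal N=\frac{p+1}3\,\frac{\partial_x\bar u}{\bar u}+O(h),$$
which persists under mesh refinement.

## 6 Application to the test problems

### 6.1 Scalar waves

**Corollary 6.1.** *Let $\bar u$ be a smooth field with $\mathrm Df^l(\bar u(x))=\Sigma^lS(x)$, where the $\Sigma^l$ are constant symmetric matrices and $S\succ0$ is continuous. Then*
$$\|e^{tJ^1}\|_h\le C\exp\big(Ch^{\lfloor p/2\rfloor}|t|\big),\qquad t\in\mathbb R,$$
*and every eigenvalue of $J^1$ satisfies $|\operatorname{Re}\lambda|\le Ch^{\lfloor p/2\rfloor}$.*

*Proof.* The operator $J^{\rm c}=-\sum_l\mathcal D^l\Sigma^lS$ is skew-adjoint for $\langle S\,\cdot\,,\cdot\rangle_h$. The corresponding norm is uniformly equivalent to $\|\cdot\|_h$, so the claims follow from Theorem 5.1. ∎

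This covers one-dimensional scalar laws with $f'\ne0$, and linear advection in any dimension with any entropy.

### 6.2 The density wave

Consider the Euler equations of an ideal gas at a state with smooth density $\rho(x)>0$, constant velocity $b\in\mathbb R^d$ and constant pressure $P$. Let $c_s^2=\gamma P/\rho$. We assume that the flow is subsonic, $|b|<c_s$, as in [6, 15]. We use tensor-product elements on a Cartesian mesh, so that the $\mathcal D^l$ commute.

**Corollary 6.2.** *Every eigenvalue of $J^1$ satisfies $|\operatorname{Re}\lambda|\le Ch^{\lfloor p/2\rfloor/3}$.*

*Proof.* For perturbations of density, momentum and total energy, set
$$r=\delta m-b\,\delta\rho,\qquad\pi=(\gamma-1)\big(\delta\mathcal E-b^\top\delta m+\tfrac12|b|^2\delta\rho\big).$$
This change of variables has constant coefficients. Let $\mathcal G=(\mathcal D^l)_l$, $\operatorname{div}=-\mathcal G^*$ and $\mathcal B=\sum_lb_l\mathcal D^l$. The system generated by $J^{\rm c}$ becomes
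$$\dot{\delta\rho}=-\mathcal B\,\delta\rho-\operatorname{div}r,\qquad \dot r=-\mathcal Br-\mathcal G\pi,\qquad\dot\pi=-\mathcal B\pi-\operatorname{div}(c_s^2r).$$

Decompose $r=r_0+r_1$ orthogonally, with $\operatorname{div}r_0=0$ and $r_1$ in the range of $\mathcal G$. Put $\sigma=\delta\rho-\pi/c_s^2$. Since the $\mathcal D^l$ commute,
$$\begin{aligned}
\dot r_0&=-\mathcal Br_0,\\
\dot r_1&=-\mathcal G(b^\top r_1+\pi),\\
\dot\pi&=-\operatorname{div}(c_s^2r_1+b\pi)-\textstyle\sum_l[\mathcal D^l,c_s^2](r_0)_l,\\
\dot\sigma&=-\mathcal B\sigma-[\mathcal B,c_s^{-2}]\pi+c_s^{-2}\textstyle\sum_l[\mathcal D^l,c_s^2]r_l .
\end{aligned}$$
The commutators are bounded uniformly in $h$, because they are local and have entries of the form $\mathcal D^l_{ij}(\phi_j-\phi_i)$ with $\phi$ smooth.

Without the commutators, the system conserves $\|r_0\|_h^2$, $\|\sigma\|_h^2$ and
$$\mathcal W=\sum_im_i\big(c_s^2|r_1|^2+2\pi\,b^\top r_1+\pi^2\big)_i .$$
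The form $\mathcal W$ is uniformly positive definite because the flow is subsonic.

For $0<\varepsilon\le1$, consider the squared norm $\|r_0\|_h^2+\varepsilon^2\mathcal W+\varepsilon^4\|\sigma\|_h^2$. The commutators change it at a relative rate of at most $C\varepsilon$. By Theorem 5.1, the operator $J^1-J^{\rm c}$ has norm at most $Ch^{\nu-1}\varepsilon^{-2}$ in this norm. Hence
$$|\operatorname{Re}\lambda|\le C\big(\varepsilon+h^{\nu-1}\varepsilon^{-2}\big),$$
and we choose $\varepsilon=h^{(\nu-1)/3}$. ∎

## 7 Conclusion

Entropy stability and local linear stability are compatible at every order. For scalar laws with positive speed, both hold exactly, at all states in a prescribed range. For general systems, even entropy conservation is compatible with strict linear stability, and with growth rates that vanish under refinement for the standard test problems. In the Burgers example, the order-one change in the linearization comes from the choice of the mean value discrete gradient, and another discrete gradient of the same defect removes it.

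Our analysis is semi-discrete and restricted to periodic affine meshes, and we have not performed numerical experiments. For systems, it does not cover under-resolved states. Curved elements and boundary conditions are natural next steps.

## Appendix A. Proof of Lemma 4.3

Here the adapted basis is $\phi_1,\dots,\phi_p$, and $\phi_k$ has degree $k$. Put $L=2p+1$. We have $v_i=\beta(z_i)$, where $\beta=\eta'\circ f^{-1}$ is smooth and $\beta'\ge\beta_0>0$ on $f(I)$.

Let $y_k$ and $y_k'$ be the coordinates of $z$ and $v$, respectively, and set
$$\varepsilon=\max_k|y_k|^{1/k},\qquad Y_k=|y_k|^{L/k}.$$
The quantity $\varepsilon$ is bounded on $f(I)^{p+1}$, and $\sum_kY_k\ge\varepsilon^L$.

*Step 1: the coordinates of $v$.* We claim that
$$|y_k'-\beta'(\bar z)y_k|\le C\Big(\sum_{j<k}|y_j|^{k/j}+\varepsilon^{k+1}\Big). \tag{9}$$
Expand $\beta$ about $\bar z$ to order $k$, with remainder $O(\varepsilon^{k+1})$, and insert $z-\bar z=\sum_jy_j\phi_j$. This produces terms $y_{j_1}\cdots y_{j_m}\phi_{j_1}\cdots\phi_{j_m}$ of three kinds.

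- If $\sum_i j_i<k$, the term is $M$-orthogonal to $\phi_k$.
- If $\sum_i j_i>k$, the term is $O(\varepsilon^{k+1})$.
- If $\sum_i j_i=k$, it is either the linear term or is bounded by $C\max_{j<k}|y_j|^{k/j}$.

This proves (9). In particular, $v$ is $C\varepsilon$-resolved.

*Step 2: the size of the defect.* Let $\Pi$ be the polynomial interpolating $v$. By Definition 3.1, $e(v)$ is the LGL quadrature error for the derivative of $\psi(\Pi)$. As in the proof of Lemma 3.4, the coefficient of $\varepsilon^j$ in $\psi(\Pi)$ has degree at most $j$. The quadrature is exact up to degree $2p-1$, so
$$|e(v)|\le C\varepsilon^L$$
for small $\varepsilon$. By compactness, the bound extends to all states with values in $I$.

*Step 3: the potential.* Define
$$\Phi_1=\frac1L\sum_{i<j}|z_i-z_j|^L,\qquad\Phi_k=\frac kL\,Y_k\quad(2\le k\le p).$$
These functions are convex and invariant under the addition of constants. They are of class $C^2$, because all exponents exceed two. On smooth fields, $\nabla\Phi_k=O(h^{L-k})=O(h^{p+1})$. Every positive linear combination therefore has the first two properties in the lemma.

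Put $T_k=v^\top\nabla\Phi_k$. The monotonicity of $\beta$ gives
$$T_1\ge\beta_0\sum_{i<j}|z_i-z_j|^L\ge c\,|z-\bar z|^L\ge c'Y_1 .$$
For $k\ge2$ we have $T_k=y_k'\operatorname{sgn}(y_k)|y_k|^{L/k-1}$. By (9) and Young's inequality,
$$T_k\ge\frac{\beta_0}2Y_k-C\sum_{j<k}Y_j-C\varepsilon^{L+1}.$$
Choose $\lambda_p,\lambda_{p-1},\dots,\lambda_1>0$ successively large enough that
$$\sum_k\lambda_kT_k\ge\sum_kY_k-C_1\varepsilon^{L+1}\ge\varepsilon^L-C_1\varepsilon^{L+1},$$
where $C_1\ge1$ does not depend on $\lambda_1$.

For $\varepsilon\le1/(2C_1)$, the right side is at least $\varepsilon^L/2$. For larger $\varepsilon$, the quantity $|z-\bar z|$, and hence $T_1$, is bounded below by a positive constant. Increasing $\lambda_1$ therefore gives $\sum_k\lambda_kT_k\ge\varepsilon^L/2$ for all states with values in $I$. By Step 2, a sufficiently large multiple of $\sum_k\lambda_k\Phi_k$ has the third property. ∎
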